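\documentclass[a4paper,12pt,reqno]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\title{\bfseries\Large A short proof of the Baricz--Danka theorem on zeros of orthogonal polynomials near an algebraic singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Baricz and Danka expressed the spacing of the zeros of generalized Jacobi polynomials near an interior singularity $|x-x_0|^\lambda$ of the weight through the zeros of $cJ_{\frac{\lambda-1}{2}}+dJ_{\frac{\lambda+1}{2}}$. Their proof rests on Riemann--Hilbert analysis. We give a short proof based on Szeg\H{o}'s theorem on mean convergence, the Christoffel--Darboux formula and one explicit family of polynomials on the unit circle. Analyticity is replaced by a Lipschitz condition at the singular point. We also show that in one degenerate case the original statement needs a convention for numbering the zeros.
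\end{abstract}

\section{Introduction}

Let $\mu$ be a finite measure on $[-1,1]$ with infinite support, and let $p_n$ be its orthonormal polynomial of degree $n$. The zeros of $p_n$ are real and simple. Given $x_0\in(-1,1)$, we number them outwards from $x_0$,
\begin{equation}\label{numbering}
\cdots<x_{-2,n}(x_0)<x_{-1,n}(x_0)\le x_0<x_{1,n}(x_0)<x_{2,n}(x_0)<\cdots,
\end{equation}
and we set $x_{0,n}(x_0)=x_0$.

If $\mu$ is regular and has a positive continuous density near $x_0$, then consecutive zeros near $x_0$ are asymptotically $\pi\sqrt{1-x_0^2}/n$ apart, as Levin and Lubinsky \cite{LL} showed. If the density behaves like $|x-x_0|^\lambda$, the gaps still have order $1/n$, see Varga \cite{Varga}. Their exact size was found by Baricz and Danka \cite{BD} for generalized Jacobi measures. Their proof builds on Vanlessen's steepest descent analysis \cite{Vanlessen} of a matrix Riemann--Hilbert problem, which needs a local parametrix at every singularity and at both endpoints. It also uses Varga's theorem and a theorem of Ismail and Muldoon on zeros of combinations of Bessel functions. On the unit circle, the corresponding local asymptotics were obtained by Mart\'inez-Finkelshtein, McLaughlin and Saff \cite[Theorem 2]{MMS}, also by steepest descent.

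Scaling limits of the Christoffel--Darboux kernel at such a point are known for much more general measures, by work of Danka \cite{Danka} and of Eichinger, Luki\'c and Woracek \cite{ELW}. These limits determine the nearby zeros up to one parameter, for instance the position of $x_{1,n}(x_0)$. They do not tell how this parameter depends on $n$, which is needed for the theorem of \cite{BD}.

The aim of this paper is to give a short and self-contained proof of that theorem. Let $J_a$ be the Bessel function of the first kind. For $a>-1$ and $(c,d)\in\R^2\setminus\{(0,0)\}$, denote the real zeros of the entire function $c\,u^{-a}J_a(u)+d\,u^{-a}J_{a+1}(u)$ by
\begin{equation}\label{j_numbering}
\cdots<j_{-2}(a,c,d)<j_{-1}(a,c,d)\le0<j_1(a,c,d)<j_2(a,c,d)<\cdots,
\end{equation}
and set $j_0(a,c,d)=0$. The origin is a zero exactly when $c=0$.

\begin{theorem}\label{main}
Let $x_1,\dots,x_{n_0}$ be distinct points of $(-1,1)$, let $\alpha,\beta,\lambda_1,\dots,\lambda_{n_0}>-1$, and let
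\[
d\mu(x)=h(x)(1-x)^\alpha(1+x)^\beta\prod_{i=1}^{n_0}|x-x_i|^{\lambda_i}\,dx,\qquad x\in[-1,1].
\]
Fix $\nu\in\{1,\dots,n_0\}$. Assume that $h$ is measurable, lies between two positive constants, and satisfies $h(x)=h(x_\nu)+O(|x-x_\nu|)$. (Every positive analytic function on $[-1,1]$ has these properties.) Put $\theta=\arccos x_\nu$ and $a=\frac{\lambda_\nu-1}{2}$, and consider the relation
\begin{equation}\label{spacing}
\lim_{l\to\infty}\frac{n_l}{\sqrt{1-x_\nu^2}}\big(x_{k+1,n_l}(x_\nu)-x_{k,n_l}(x_\nu)\big)=j_{k+1}(a,c,d)-j_k(a,c,d),\qquad k\in\Z.
\end{equation}

(a) Let $\theta=\pi p/q$ with $\gcd(p,q)=1$. There are distinct real numbers $c_0,\dots,c_{q-1}$ and distinct real numbers $d_0,\dots,d_{q-1}$, independent of $k$, such that \eqref{spacing} holds with $n_l=lq+m$ and $(c,d)=(c_m,d_m)$ for $m=0,\dots,q-1$.

If $c_m=0$, which happens for at most one $m$, then exactly one zero of $p_{n_l}$ is $x_\nu+o(1/n_l)$. In this case the zeros are numbered as if that zero were at $x_\nu$, so that it has index $-1$.

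(b) Let $\theta/\pi$ be irrational. For every $(c,d)\ne(0,0)$ there is a subsequence $n_l$ along which \eqref{spacing} holds for all $k$.
\end{theorem}

For analytic $h$ this is \cite[Theorem 1.1]{BD}, with two differences. First, the constants in (a) and the subsequence in (b) serve for all $k$ at once, whatever the sign of $k$. Second, the convention for $c_m=0$ does not appear in \cite{BD}. It cannot be omitted: without it the statement is false, as the example in Remark~\ref{example} shows.

The idea of the proof is as follows. On the unit circle, the orthogonal polynomials for the weight $|1-\zeta|^\lambda$ are explicit, and we expand the polynomials for the true weight in this system. Orthogonality allows us to insert a factor that vanishes at the singular point. This factor cancels the denominator of the Christoffel--Darboux kernel, and mean convergence is enough to evaluate what remains. A fixed polynomial multiplier suppresses the other singularities and the endpoints, so they need no analysis.

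The ingredients are old. Comparing two orthogonal systems through the Christoffel--Darboux kernel goes back to Bernstein, Korous and Szeg\H{o}, see \cite[Section 7.1 and Chapter XII]{Szego}. The polynomial multiplier and the Lipschitz condition at a single point come from the comparative asymptotics of M\'at\'e, Nevai and Totik \cite{MNT}, who find the limit of the ratio of two orthonormal polynomials at a fixed point of the circle. Proposition~\ref{comparison} is a variant of their result for a complex neighbourhood of radius $O(1/n)$, and we prove it directly. Uniform asymptotic representations of generalized Jacobi polynomials were obtained by Badkov \cite{Badkov} before the Riemann--Hilbert approach existed; we have not compared his formulas with ours. What we offer is the short proof, and we claim no priority for the asymptotic formulas.

The paper is organized as follows. In Section~\ref{section_asymptotics} we find the scaling limit of $p_n$ at $x_\nu$. In Section~\ref{section_zeros} we deduce Theorem~\ref{main} from it by Hurwitz's theorem.

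\section{Asymptotics of the orthogonal polynomials}\label{section_asymptotics}

\subsection{Two classical facts}

Let $\sigma$ be normalized Lebesgue measure on the unit circle $\T$, and write $\widehat b(j)=\int b(\zeta)\zeta^{-j}d\sigma(\zeta)$. For a polynomial $P$ of degree $n$ put $P^*(z)=z^n\overline{P(1/\bar z)}$. Let $f\ge0$ be a weight on $\T$ with $f,\log f\in L^1(\sigma)$. Its Szeg\H{o} function
\[
D_f(z)=\exp\Big(\frac12\int\frac{\zeta+z}{\zeta-z}\log f(\zeta)\,d\sigma(\zeta)\Big),\qquad|z|<1,
\]
belongs to the Hardy space $H^2$, and $|D_f|^2=f$ almost everywhere on $\T$. Let $\varphi_n$ be the orthonormal polynomials for $f\,d\sigma$, with positive leading coefficients. We use Szeg\H{o}'s theorem \cite[Section 2.4]{Simon},
\begin{equation}\label{szego}
\varphi_n^*D_f\to1\quad\text{in }L^2(\sigma),
\end{equation}
and the Christoffel--Darboux formula \cite[Section 11.4]{Szego},
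\begin{equation}\label{CD}
(1-\bar z\zeta)\sum_{k<N}\overline{\varphi_k(z)}\varphi_k(\zeta)=\overline{\varphi_N^*(z)}\varphi_N^*(\zeta)-\overline{\varphi_N(z)}\varphi_N(\zeta),\qquad z,\zeta\in\C.
\end{equation}
Integrating \eqref{szego} shows that the leading coefficient $\varphi_n^*(0)$ of $\varphi_n$ tends to $1/D_f(0)$.

\subsection{The pure power weight}

Fix $\lambda>-1$ and put $\kappa=\lambda/2$. The weight $f_0(\zeta)=|1-\zeta|^{\lambda}$ has the Szeg\H{o} function $D_0(z)=(1-z)^\kappa$. We write
\[
\langle P,Q\rangle=\int P\,\overline Q\,f_0\,d\sigma,
\]
and $\|\cdot\|$ for the corresponding norm. The orthonormal polynomials $\psi_n$ for $f_0$ are the well-known circular Jacobi polynomials \cite[Section 8.2]{Ismail}. For completeness we derive what we need about them. With $(x)_j=x(x+1)\cdots(x+j-1)$, let
\[
M(s)={}_1F_1(\kappa+1;2\kappa+1;s)=\sum_{j\ge0}\frac{(\kappa+1)_j}{(2\kappa+1)_j}\frac{s^j}{j!}.
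\]

\begin{lemma}\label{model}
We have $\psi_n(1)\sim\frac{\Gamma(\kappa+1)}{\Gamma(2\kappa+1)}n^\kappa$. Moreover, if $z=1+s/n$ and $j\in\Z$ is fixed, then
\[
\frac{\psi_{n+j}(z)}{\psi_n(1)}\to M(s),\qquad\psi_{n+j}^*(z)=O(n^\kappa),\qquad\sum_{k<n}|\psi_k(z)|^2=O(n^{2\kappa+1}),
\]
uniformly for $s$ in compact subsets of $\C$.
\end{lemma}

\begin{proof}
Let
\[
F_n(z)=\sum_{i=0}^n\binom ni\frac{(\kappa+1)_i}{(2\kappa+1)_i}(z-1)^i.
\]
For $x,y>-\frac12$, Parseval's identity and Gauss's summation formula give
\[
\int(1-\zeta)^x(1-\bar\zeta)^y\,d\sigma=\sum_{i\ge0}\binom xi\binom yi=\frac{\Gamma(x+y+1)}{\Gamma(x+1)\Gamma(y+1)}.
\]
Hence, for $0\le l<n$,
\[
\langle F_n,(1-\zeta)^l\rangle=\frac{\Gamma(2\kappa+1)}{\Gamma(\kappa+1)\Gamma(\kappa+l+1)}\sum_{i=0}^n(-1)^i\binom ni(2\kappa+1+i)_l=0,
\]
because the sum is an $n$-th difference of a polynomial of degree $l$. Thus $\psi_n=\psi_n(1)F_n$. The leading coefficient of $\psi_n$ tends to $1/D_0(0)=1$, and that of $F_n$ is $(\kappa+1)_n/(2\kappa+1)_n$. This gives the asymptotics of $\psi_n(1)$.

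Since $\binom{n+j}{i}n^{-i}$ tends to $1/i!$ and is at most $2^i/i!$ for $n>|j|$, dominated convergence gives $F_{n+j}(z)\to M(s)$. This proves the first relation. The second follows from it, as $n(1/\bar z-1)$ is bounded. The third holds because $|F_k(z)|\le M(|s|)$ for $k\le n$ and $2\kappa>-1$.
\end{proof}

\subsection{Comparison with the pure power weight}

The next proposition is the main step.

\begin{proposition}\label{comparison}
Let $g\ge0$ be integrable on $\T$, with $g(\zeta)=1+O(|\zeta-1|)$ as $\zeta\to1$. Suppose that $Rg^{1/2}$ and $Rg^{-1/2}$ are bounded on $\T$ for some polynomial $R$ with $R(1)=1$. Then the orthonormal polynomials $\varphi_n$ for the weight $f=gf_0$ satisfy
\[
\frac{\varphi_n(1+s/n)}{\psi_n(1)}\to e^{-i\gamma}M(s),\qquad\text{where}\quad\gamma=\frac1{4\pi}\int_{-\pi}^{\pi}\cot\frac t2\,\log g(e^{it})\,dt,
\]
uniformly for $s$ in compact subsets of $\C$.
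\end{proposition}

\begin{proof}
The hypotheses imply that $f$ and $\log g$ are integrable. Let $G=D_g$, so that $D_f=D_0G$, and let $r=\deg R$. The following functions are bounded on $\T$:
\[
U=\frac{R}{\overline G},\qquad V=\overline R\,G,\qquad H=\frac{U-V}{1-\bar\zeta}=\frac{R-\overline Rg}{(1-\bar\zeta)\overline G}.
\]
For $H$ this holds because $R-\overline Rg=O(|\zeta-1|)$ near $1$.

\medskip
\emph{Step 1: two limits.} For every bounded function $b$ and fixed $j\in\Z$,
\begin{equation}\label{weak}
\langle b\overline G\varphi_n,\psi_{n+j}\rangle\to\widehat b(j),\qquad\langle b\overline G\varphi_n,\psi_{n+j}^*\rangle\to0.
\end{equation}
Indeed, $X_n=\varphi_n^*D_f$ and $Y_n=\psi_n^*D_0$ tend to $1$ in $L^2(\sigma)$ by \eqref{szego}, and the two inner products are
\[
\int b\,\zeta^{-j}\,\overline{X_n}\,Y_{n+j}\,d\sigma\qquad\text{and}\qquad\int b\,\zeta^{n}\,\frac{D_0}{\overline{D_0}}\,\overline{X_nY_{n+j}}\,d\sigma.
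\]
The products $\overline{X_n}Y_{n+j}$ and $\overline{X_nY_{n+j}}$ tend to $1$ in $L^1(\sigma)$. This gives the first limit, and the second follows by the Riemann--Lebesgue lemma.

\medskip
\emph{Step 2: the expansion.} Put $z=1+s/n$, $N=n-r$ and $K(\zeta)=\sum_{k<N}\overline{\psi_k(z)}\psi_k(\zeta)$. Expanding the polynomial $R\varphi_n=U\overline G\varphi_n$ in the system $(\psi_k)$, we get
\begin{equation}\label{expansion}
R(z)\varphi_n(z)=\sum_{j=-r}^{r}\langle U\overline G\varphi_n,\psi_{n+j}\rangle\,\psi_{n+j}(z)+\langle R\varphi_n,K\rangle.
\end{equation}
Since $RK$ has degree less than $n$, we have $\langle\overline Rg\varphi_n,K\rangle=\int\varphi_n\overline{RK}f\,d\sigma=0$. Therefore
\[
\langle R\varphi_n,K\rangle=\langle(R-\overline Rg)\varphi_n,K\rangle=\langle H\overline G\varphi_n,(1-\zeta)K\rangle.
\]
Write $1-\zeta=(1-\bar z\zeta)+(\bar z-1)\zeta$ and apply \eqref{CD} to the system $(\psi_k)$. This gives
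\[
\langle R\varphi_n,K\rangle=\psi_N^*(z)\langle H\overline G\varphi_n,\psi_N^*\rangle-\psi_N(z)\langle H\overline G\varphi_n,\psi_N\rangle+(z-1)\langle H\overline G\varphi_n,\zeta K\rangle.
\]
By Lemma~\ref{model} and \eqref{weak}, the first term is $o(n^\kappa)$. Since $\|\overline G\varphi_n\|=1$, the last term is at most $|z-1|\,\|K\|\sup|H|=O(n^{\kappa-1/2})$ in absolute value. Now divide \eqref{expansion} by $\psi_n(1)$. Using $R(z)\to1$, Lemma~\ref{model} and \eqref{weak}, we obtain, uniformly for bounded $s$,
\[
\frac{\varphi_n(z)}{\psi_n(1)}\to L\,M(s),\qquad L=\sum_{j=-r}^{r}\widehat U(j)-\widehat H(-r).
\]

\emph{Step 3: the constant.} The polynomial $U\overline G\varphi_n$ has degree $n+r$, so \eqref{weak} shows that $\widehat U(j)=0$ for $j>r$. By the definition of $H$ we have $\widehat U(j)-\widehat V(j)=\widehat H(j)-\widehat H(j+1)$. Summing over $j\ge-r$ and using $\widehat H(j)\to0$, we find that
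\[
L=\sum_{j\ge-r}\widehat V(j).
\]
The terms of this convergent series are the Taylor coefficients of $R^*G\in H^2$, since $R^*G=\zeta^rV$ on $\T$. By Abel's theorem,
\[
L=\lim_{\rho\uparrow1}R^*(\rho)G(\rho)=\exp\Big(\frac12\int\frac{\zeta+1}{\zeta-1}\log g(\zeta)\,d\sigma(\zeta)\Big)=e^{-i\gamma}.
\]
The passage to the limit is justified by dominated convergence, as $|\zeta-\rho|\ge\frac12|\zeta-1|$ and $\log g(\zeta)/(\zeta-1)$ is integrable.
\end{proof}

\subsection{The asymptotic formula on the interval}

From now on $\lambda=\lambda_\nu$, so that $a=\kappa-\frac12$. Define the real entire functions
\[
A(u)=\Gamma(a+1)(2/u)^aJ_a(u),\qquad B(u)=\Gamma(a+1)(2/u)^aJ_{a+1}(u).
\]
Then $A$ is even, $B$ is odd and $A(0)=1$. The recurrence relations for Bessel functions \cite[Section 10.6]{DLMF} read
\begin{equation}\label{ode}
A'=-B,\qquad B'=A-\frac{\lambda}{u}B.
\end{equation}
For $\kappa\ne0$, differentiating Kummer's identity $A(u)=e^{-iu}{}_1F_1(\kappa;2\kappa;2iu)$, see \cite[Section 10.16]{DLMF}, gives
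\begin{equation}\label{kummer}
e^{-iu}M(2iu)=A(u)+iB(u).
\end{equation}
For $\kappa=0$, \eqref{kummer} is Euler's formula.

\begin{proposition}\label{interval}
Under the assumptions of Theorem~\ref{main}, there are real numbers $\gamma$ and $b_n$ such that
\[
b_n\,p_n\big(\cos(\theta-u/n)\big)=\cos(n\theta+\gamma)A(u)+\sin(n\theta+\gamma)B(u)+o(1),
\]
uniformly for $u$ in compact subsets of $\C$.
\end{proposition}

\begin{proof}
Let $w$ be the density of $\mu$, and let $W(t)=w(\cos t)|\sin t|$. We have
\[
2|\cos t-\cos t_0|=|e^{it}-e^{it_0}|\,|e^{it}-e^{-it_0}|,\qquad2|\sin t|=|e^{it}-1|\,|e^{it}+1|.
\]
So $W(t)$ is a constant times $h(\cos t)$ times a finite product of powers $|e^{it}-\zeta_j|^{\tau_j}$, with distinct $\zeta_j\in\T$ and exponents $\tau_j>-1$. The exponent at $e^{-i\theta}$ is $\lambda$. Hence, for a suitable $C>0$, the weight $f(e^{it})=CW(t-\theta)$ has the form $gf_0$ required in Proposition~\ref{comparison}. For $R$ we take a polynomial with $R(1)=1$ that vanishes to a high order at the points $e^{i\theta}\zeta_j\ne1$. Let $\varphi_n$ and $\gamma$ be as in that proposition.

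We return to the interval by Szeg\H{o}'s argument \cite[Section 11.5]{Szego}. The polynomial $\Phi(z)=e^{-2in\theta}\varphi_{2n}(e^{i\theta}z)$ is the orthonormal polynomial of degree $2n$ for the even weight $CW$, so its coefficients are real. The expression $z^{-n}\Phi(z)+z^n\Phi(1/z)$ is a real polynomial of degree at most $n$ in $x=\frac12(z+z^{-1})$. It is orthogonal to $z^j$ with respect to $W$ for $|j|<n$. Hence it is a real multiple of $p_n(x)$, and we may define $b_n$ by
\[
z^{-n}\Phi(z)+z^n\Phi(1/z)=2\psi_{2n}(1)\,b_n\,p_n(x).
\]
Take $z=e^{i(u/n-\theta)}$, so that $x=\cos(\theta-u/n)$. Since $2n(e^{iu/n}-1)\to2iu$, Proposition~\ref{comparison} and \eqref{kummer} give
\[
\frac{z^{-n}\Phi(z)}{\psi_{2n}(1)}=e^{-in\theta}e^{-iu}\,\frac{\varphi_{2n}(e^{iu/n})}{\psi_{2n}(1)}=e^{-i(n\theta+\gamma)}\big(A(u)+iB(u)\big)+o(1).
\]
Replacing $u$ by $\bar u$ and conjugating, we get
\[
\frac{z^n\Phi(1/z)}{\psi_{2n}(1)}=e^{i(n\theta+\gamma)}\big(A(u)-iB(u)\big)+o(1).
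\]
The average of these two formulas is the assertion.
\end{proof}

\section{Zeros near the singularity}\label{section_zeros}

We first describe the real zeros of the limit functions. Multiplying $(c,d)$ by a nonzero constant does not change them, so it suffices to consider $j_k(\omega)=j_k(a,\cos\omega,\sin\omega)$ for $-\frac\pi2<\omega\le\frac\pi2$.

\begin{lemma}\label{bessel}
The real zeros of $A\cos\omega+B\sin\omega$ are simple, and there are infinitely many on each side of the origin. Each $j_k(\omega)$ is continuous on $(-\frac\pi2,\frac\pi2]$.
\end{lemma}

\begin{proof}
The function $\Delta=AB'-A'B=A^2+B^2-\lambda AB/u$ is even and entire. By \eqref{ode}, $(u^{\lambda+1}\Delta)'=u^\lambda(A^2+B^2)$ for $u>0$. Hence
\[
\Delta(u)=\int_0^1t^\lambda\big(A(tu)^2+B(tu)^2\big)\,dt>0,\qquad u\in\R.
\]
So $A+iB$ has no real zeros, and its continuous argument $\Theta$, with $\Theta(0)=0$, satisfies $\Theta'=\Delta/(A^2+B^2)>0$. Since $J_a$ has arbitrarily large positive zeros and $A$ is even, $\Theta$ maps $\R$ onto $\R$. Now $A\cos\omega+B\sin\omega=|A+iB|\cos(\Theta-\omega)$. Its real zeros are therefore simple, and they are
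\[
j_k(\omega)=\Theta^{-1}\big(\omega-\tfrac\pi2+k\pi\big),\qquad j_{-k}(\omega)=\Theta^{-1}\big(\omega+\tfrac\pi2-k\pi\big),\qquad k\ge1.\qedhere
\]
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{main}.}
Suppose that $n\theta+\gamma\to\omega$ modulo $\pi$ along some subsequence, where $-\frac\pi2<\omega\le\frac\pi2$. By Proposition~\ref{interval}, with a suitable choice of signs, the entire functions $\pm b_np_n(\cos(\theta-u/n))$ converge locally uniformly to $A\cos\omega+B\sin\omega$ along this subsequence. For large $n$, their zeros in a given disc are real and are the numbers
\[
u_{k,n}=n\big(\theta-\arccos x_{k,n}(x_\nu)\big),\qquad k\ne0,
\]
that lie in the disc. These increase with $k$, and $u_{k,n}>0$ exactly when $k>0$.

By Hurwitz's theorem and Lemma~\ref{bessel}, each real zero of the limit attracts exactly one $u_{k,n}$, and there are no other finite accumulation points. If $\omega\ne\frac\pi2$, the limit does not vanish at the origin. So the numberings \eqref{numbering} and \eqref{j_numbering} match, and $u_{k,n}\to j_k(\omega)$ for all $k\neq0$. If $\omega=\frac\pi2$, exactly one zero tends to the origin, and the same conclusion holds once this zero is given the index $-1$. Since $\cos(\theta-u/n)=x_\nu+\frac un\sqrt{1-x_\nu^2}+O(n^{-2})$ for bounded $u$, we obtain
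\begin{equation}\label{zeros}
\frac{n}{\sqrt{1-x_\nu^2}}\big(x_{k,n}(x_\nu)-x_\nu\big)\to j_k(\omega),\qquad k\in\Z,
\end{equation}
the case $k=0$ being trivial. Taking differences gives \eqref{spacing}.

\medskip
\emph{(a)} For $n=lq+m$ we have $n\theta+\gamma\equiv m\theta+\gamma$ modulo $\pi$. Thus \eqref{spacing} holds with
\[
c_m=\rho_m\cos(m\theta+\gamma),\qquad d_m=\rho_m\sin(m\theta+\gamma)
\]
and any $\rho_m>0$. The $q$ angles $m\theta+\gamma$ are distinct modulo $\pi$, so at most one $c_m$ and at most one $d_m$ vanishes. We can therefore choose the $\rho_m$ one after another so that the $c_m$ are distinct and the $d_m$ are distinct.

\medskip
\emph{(b)} The sequence $n\theta+\gamma$ is dense modulo $\pi$, so every $\omega$ is a subsequential limit. This settles the case $c\ne0$. If $c=0$, take $\omega_l\uparrow\frac\pi2$ with $|\omega_l|<\frac\pi2$. By \eqref{zeros} we can choose $n_l>n_{l-1}$ such that, for $n=n_l$ and $|k|\le l$, the left side of \eqref{zeros} is within $1/l$ of $j_k(\omega_l)$. By Lemma~\ref{bessel}, $j_k(\omega_l)\to j_k(\frac\pi2)$. Hence \eqref{spacing} holds for all $k$, with the original numbering \eqref{numbering}. \hfill$\Box$

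\begin{remark}
The definition of $j_k$ in \cite{BD} can also be read as leaving the origin out of the list \eqref{j_numbering} when $c=0$. Part (b) remains true for each fixed $k$ under this reading. For $k\ge0$ nothing changes, and for $k<0$ one takes $\omega_l\downarrow-\frac\pi2$ in the last paragraph of the proof.
\end{remark}

\begin{remark}\label{example}
The convention in part (a) is necessary. Let
\[
d\mu(x)=\big(x-\tfrac12\big)^2(1-x^2)^{-1/2}\,dx,\qquad x_\nu=\tfrac12=\cos\tfrac\pi3,
\]
and let $N=n+1$ be divisible by $3$. Then the Chebyshev polynomial $T_N$ satisfies $T_N'(\frac12)=0$. Put
\[
Q(x)=N\big(x-\tfrac12\big)T_N(x)+\tfrac1N(1-x^2)T_N'(x)=\tfrac{N-1}2T_{N+1}(x)-\tfrac N2T_N(x)+\tfrac{N+1}2T_{N-1}(x).
\]
Chebyshev's differential equation gives $Q'(x)=\big(N(x-\frac12)-\frac xN\big)T_N'(x)$. So $Q$ has a double zero at $\frac12$. It is also orthogonal to all polynomials of degree less than $n$ with respect to $(1-x^2)^{-1/2}dx$. Hence $Q$ is a nonzero multiple of $(x-\frac12)^2p_n(x)$.

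From $T_N'(\cos t)=N\sin Nt/\sin t$ we get $T_N'(\frac12+\tau N^{-2})=T_N''(\frac12)\,\tau N^{-2}(1+o(1))$, uniformly for bounded $\tau$. Integrating $Q'$, we find
\[
Q\big(\tfrac12+\tau N^{-2}\big)=T_N''\big(\tfrac12\big)N^{-5}\Big(\frac{\tau^3}3-\frac{\tau^2}4+o(1)\Big).
\]
Thus $p_n$ has a zero at $\frac12+(\frac34+o(1))N^{-2}$, strictly to the right of $x_\nu$. With the numbering \eqref{numbering}, the left side of \eqref{spacing} is then $0$ for $k=0$ and $n_l=3l+2$. The right side is $j_1(a,c,d)>0$ for every choice of $(c,d)$.
\end{remark}

\end{document}
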